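\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Pc}{\mathcal P}
\newcommand{\ab}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cb}{\mathbf c}
\newcommand{\eb}{\mathbf e}
\newcommand{\pb}{\mathbf p}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\wb}{\mathbf w}
\newcommand{\xb}{\mathbf x}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\conv}{conv}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Sums of stable sets and Gorenstein Fano polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohsugi and Hibi showed that the polytope spanned by one simplicial complex
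and the negative of another is Gorenstein Fano exactly when both complexes
consist of the stable sets of perfect graphs. We give a one-page proof from
the definitions. We also give a short proof of their theorem on squarefree
initial ideals of matrices of harmony.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Pc\subset\RR^d$ be a $d$-dimensional convex polytope with vertices in
$\ZZ^d$. It is \emph{Fano} if its interior meets $\ZZ^d$ in the origin alone.
Each facet then has a unique equation $\ip{\ab}{\xb}=1$, and $\Pc$ is
\emph{Gorenstein} (or \emph{reflexive}) if all these vectors $\ab$, which are
the vertices of the dual polytope, lie in $\ZZ^d$.

Ohsugi and Hibi \cite{OH} attached to two simplicial complexes
$\Delta,\Delta'$ on $[d]=\{1,\dots,d\}$ the polytope
\[
\Pc(\Delta,\Delta')=\conv\bigl(\{\rho(F):F\in\Delta\}\cup
\{-\rho(F'):F'\in\Delta'\}\bigr),
\]
where $\rho(F)=\sum_{i\in F}\eb_i$. Their main result, in its full form
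\cite[Theorem 2.8]{OH}, is that this polytope is Gorenstein Fano if and only
if each of $\Delta,\Delta'$ is the complex of stable sets of a perfect graph.
We know of two routes to it.
\begin{itemize}
\item
The original one starts from a theorem on initial ideals
\cite[Theorem 1.1]{OH}, later adapted by Hibi--Tsuchiya \cite{HT}. It adds
the compressedness of stable set polytopes of perfect graphs \cite{OHc} and
passes to unimodular triangulations \cite{St}. The converse is a case
analysis based on the strong perfect graph theorem \cite{CRST}.
\item
A shorter one uses the theory of anti-blocking polytopes
(Chappell--Friedl--Sanyal \cite[\S3]{CFS}; Kohl--Olsen--Sanyal
\cite[Theorem 4.6]{KOS}, for a larger class; see also \cite[\S2]{ASS}).
Anti-blocking duality, or a dissection into orthants, reduces the problem to
the theorem of Fulkerson, Lov\'asz and Chv\'atal \cite{Fu,Lo,Ch} that a graph
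is perfect exactly when clique and nonnegativity inequalities define its
stable set polytope. That theorem, which carries the combinatorial
difficulty, is then quoted.
\end{itemize}
The proof given here needs neither the reduction nor the quoted theorem. It
identifies a facet by decomposing a single vector, the sum of its vertices.
For the converse it finds a color class by locating a single point in the
polytope. No initial ideals, triangulations or anti-blocking duals occur, and
neither the weak nor the strong perfect graph theorem is used.

The devices themselves are classical. Lemma \ref{weights} is the weighted
form of Lov\'asz's replication lemma \cite{Lo}, with its usual induction.
Adding up extremal stable sets also goes back to \cite{Lo}, and removing a
stable set that meets all largest cliques is the standard polyhedral way to
prove perfection; see \cite[Chapter 9]{GLS} and \cite{Kn}. Differences of
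clique vectors appear in \cite{CFS}. Our observation is that these devices
apply to $\Pc(\Delta,\Delta')$ directly, so that the intermediate theory can
be dropped.

Section 1 treats the algebraic theorem \cite[Theorem 1.1]{OH} in its full
generality. We keep the exchange step of \cite{OH}, but replace the
verification of a Gr\"obner basis by one identity, formula \eqref{split}.
Section 2 contains the main result, Theorem \ref{main}. Its proof uses only
Lemma \ref{weights} and is independent of Section 1. We end by deducing the
remaining theorem of \cite{OH}, on compressed matrices.

Throughout, $\wb^+$ and $\wb^-$ are the positive and negative parts of a
vector $\wb=\wb^+-\wb^-$, and $|\ub|$ is the sum of the entries of a
nonnegative vector $\ub$.

\section{Optimal expressions and squarefree initial ideals}

For an integer matrix $M=[\mathbf m_1,\dots,\mathbf m_r]$ with $d$ rows, put
$M^\sharp=[\mathbf 0,M]$. Over a field $K$, the \emph{toric ideal}
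$I_{M^\sharp}\subset K[z,x_1,\dots,x_r]$ is the kernel of the map
$z\mapsto s$, $x_i\mapsto\mathbf t^{\mathbf m_i}s$ to the Laurent polynomial
ring in $t_1,\dots,t_d,s$. The image of the leading term of an element of the
kernel must cancel against the image of another term. Hence, for any monomial
order,
\begin{equation}\label{initial}
f\in\ini(I_{M^\sharp})\iff
\text{some monomial $g<f$ has the same image as $f$}
\end{equation}
for every monomial $f$.

In this section the order is always the (graded) reverse lexicographic order
with $z<x_1<\dots<x_r$. Any reverse lexicographic order in which $z$ is
smallest has this form after the columns are renumbered.

For $\ub,\ub'\in\ZZ_{\ge0}^r$ write $\ub'\prec\ub$ if $|\ub'|<|\ub|$, or if
$|\ub'|=|\ub|$ and the first nonzero entry of $\ub'-\ub$ is positive. This is
a well-ordering. For $\wb\in M\ZZ_{\ge0}^r$, the \emph{optimal expression}
$\sigma_M(\wb)$ is the least $\ub$ with $M\ub=\wb$. The next lemma is an
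instance of the familiar link between initial ideals and integer programming
\cite[Chapter 5]{St}.

\begin{Lemma}\label{homogeneous}
The ideal $\ini(I_{M^\sharp})$ is squarefree if and only if
$\sigma_M(k\wb)=k\,\sigma_M(\wb)$ for all $\wb\in M\ZZ_{\ge0}^r$ and all
integers $k\ge1$.
\end{Lemma}

\begin{proof}
The monomials smaller than $z^\alpha\xb^{\ub}$ with the same image are the
$z^{\alpha+|\ub|-|\ub'|}\xb^{\ub'}$ with $\ub'\prec\ub$ and $M\ub'=M\ub$. So,
by \eqref{initial}, the monomials outside the initial ideal are the
$z^\alpha\xb^{\sigma_M(\wb)}$ with $\alpha\ge0$. A monomial ideal is
squarefree exactly when the set of monomials outside it is closed under
taking powers.
\end{proof}

Following \cite{OH}, two nonnegative integer matrices $A,B$ with $d$ rows and
no zero column are \emph{of harmony} if, for all columns $\ab$ of $A^\sharp$
and $\bb$ of $B^\sharp$, the vectors $(\ab-\bb)^+$ and $(\ab-\bb)^-$ are
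columns of $A^\sharp$ and $B^\sharp$ respectively.

\begin{Theorem}[{\cite[Theorem 1.1]{OH}}]\label{harmony}
Let $A=[\ab_1,\dots,\ab_n]$ and $B=[\bb_1,\dots,\bb_m]$ be of harmony. Assume
that $\ini(I_{A^\sharp})$ and $\ini(I_{B^\sharp})$ are squarefree, and that
$h<i$ whenever $\ab_h\le\ab_i$ entrywise and $\ab_h\ne\ab_i$. Then
$\ini(I_{[A,-B]^\sharp})$ is squarefree.
\end{Theorem}

\begin{proof}
Since $(k\wb)^\pm=k\wb^\pm$, Lemma \ref{homogeneous} reduces the theorem to
the identity
\begin{equation}\label{split}
\sigma_{[A,-B]}(\wb)=\bigl(\sigma_A(\wb^+),\,\sigma_B(\wb^-)\bigr).
\end{equation}
Let $(\ub,\vb)$ be the left side, so that $\wb=A\ub-B\vb$. Suppose that this
expression uses columns $\ab_i$ and $-\bb_j$ whose supports meet. By harmony
we may replace one copy of each by $(\ab_i-\bb_j)^+$ and $-(\ab_i-\bb_j)^-$,
discarding zero vectors. Either the number of summands falls, or $\ab_i$ has
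been replaced by some $\ab_h$ with $h<i$. Both contradict optimality.

Thus $A\ub$ and $B\vb$ have disjoint supports, which means $A\ub=\wb^+$ and
$B\vb=\wb^-$. Improving $\ub$ or $\vb$ would improve $(\ub,\vb)$, so both are
optimal.
\end{proof}

The following consequence (compare \cite[Lemma 1.2]{OH} and
\cite[Lemma 1.1]{HMOS}) applies in particular to $M=[A,-B]$. We need it only
for Theorem \ref{compressed}.

\begin{Corollary}\label{fano}
Assume that the columns of $M$ generate the group $\ZZ^d$ and that their
convex hull $\Pc$ has $\mathbf 0$ in its interior. If $\ini(I_{M^\sharp})$ is
squarefree, then $\Pc$ is Gorenstein Fano.
\end{Corollary}

\begin{proof}
Put $\|\wb\|=\min\{t\ge0:\wb\in t\Pc\}$. Each $\wb\in\ZZ^d$ equals $M\lambda$
for a rational $\lambda\ge\mathbf 0$ with $|\lambda|=\|\wb\|$. In particular
$M\ZZ_{\ge0}^r$ contains a negative multiple of each column, so it is a group
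and equals $\ZZ^d$. Choosing $k\ge1$ with $k\lambda$ integral, we get
\[
\|\wb\|\le|\sigma_M(\wb)|=|\sigma_M(k\wb)|/k\le|\lambda|=\|\wb\|.
\]
So $\|\cdot\|$ is integer valued on $\ZZ^d$, and $\Pc$ is Fano. The cone over
a facet $\ip{\ab}{\xb}=1$ has dimension $d$, hence contains
$\wb,\wb+\eb_1,\dots,\wb+\eb_d$ for some $\wb\in\ZZ^d$. Then
$a_i=\|\wb+\eb_i\|-\|\wb\|\in\ZZ$.
\end{proof}

\section{Gorenstein Fano polytopes from pairs of simplicial complexes}

A \emph{simplicial complex} on $[d]$ is a family of subsets of $[d]$, its
\emph{faces}, that contains all singletons and is closed under taking
subsets. In a simple graph $G$ on $[d]$, a \emph{clique} is a set of pairwise
adjacent vertices and a \emph{stable set} is a set of pairwise nonadjacent
vertices; the empty set is both. A clique and a stable set share at most one
vertex. The stable sets form a simplicial complex $S(G)$. Let $\omega(W)$ be
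the largest size of a clique contained in $W\subset[d]$. The graph is
\emph{perfect} if every $W$ is a union of at most $\omega(W)$ stable sets.

\begin{Lemma}[Lov\'asz]\label{weights}
Let $G$ be perfect, let $\wb\in\ZZ_{\ge0}^d$, and let $k$ be an integer with
$\ip{\rho(C)}{\wb}\le k$ for all cliques $C$. Then
$\wb=\rho(S_1)+\dots+\rho(S_k)$ for some stable sets $S_j$, possibly empty.
\end{Lemma}

\begin{proof}
We use induction on $|\wb|$. For a $(0,1)$-vector the claim is the definition
of perfection. Otherwise some $w_i\ge2$. By induction
$\wb-\eb_i=\rho(S_1)+\dots+\rho(S_k)$, and we may assume $i\in S_1$. Consider
the nonnegative vector
\[
\wb'=\wb-\rho(S_1)=\eb_i+\rho(S_2)+\dots+\rho(S_k).
\]
Every clique $C$ satisfies $\ip{\rho(C)}{\wb'}\le k-1$, by the first
expression if $i\in C$ and by the second if $i\notin C$. Now apply the
induction hypothesis to $\wb'$ and $k-1$.
\end{proof}

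\begin{Theorem}[{\cite[Theorem 2.8]{OH}}]\label{main}
For simplicial complexes $\Delta,\Delta'$ on $[d]$, the polytope
$\Pc=\Pc(\Delta,\Delta')$ is Gorenstein Fano if and only if $\Delta=S(G)$ and
$\Delta'=S(G')$ for some perfect graphs $G,G'$ on $[d]$.
\end{Theorem}

\begin{proof}
Since $\pm\eb_i\in\Pc\subset[-1,1]^d$ for all $i$, the polytope $\Pc$ is
always Fano.

\smallskip\noindent
\textbf{(If)} Let $\ip{\ab}{\xb}=1$ be a facet, with vertices
$\vb_1,\dots,\vb_N$, and put $\wb=\vb_1+\dots+\vb_N$. Choose a clique $C$ of
$G$ maximizing $k=\ip{\rho(C)}{\wb}$ and a clique $C'$ of $G'$ maximizing
$k'=\ip{\rho(C')}{-\wb}$. Subsets of cliques are cliques, so Lemma
\ref{weights} applies to $(G,\wb^+,k)$ and to $(G',\wb^-,k')$. Hence
$\wb=\wb^+-\wb^-$ is a sum of $k+k'$ integer points of $\Pc$.

Put $\cb=\rho(C)-\rho(C')$. For $F\in\Delta$ and $F'\in\Delta'$ we have
$\ip{\cb}{\rho(F)}\le|C\cap F|\le1$ and
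$\ip{\cb}{-\rho(F')}\le|C'\cap F'|\le1$. Thus both $\ip{\ab}{\cdot}$ and
$\ip{\cb}{\cdot}$ are at most $1$ on $\Pc$, and
\[
N=\ip{\ab}{\wb}\le k+k'=\ip{\cb}{\wb}=\sum_{j=1}^N\ip{\cb}{\vb_j}\le N .
\]
This forces $\ip{\cb}{\vb_j}=1$ for all $j$. The $\vb_j$ span $\RR^d$, so
$\ab=\cb\in\ZZ^d$.

\smallskip\noindent
\textbf{(Only if)} As $\Pc(\Delta',\Delta)=-\Pc$, it is enough to treat
$\Delta$. Let $G$ be the graph whose edges are the two-element sets not in
$\Delta$, so that $\Delta\subset S(G)$. We show by induction on $|W|$ that
\emph{every $W\subset[d]$ is a union of at most $\omega(W)$ faces of
$\Delta$}. This makes $G$ perfect and, applied to stable sets $W$, gives
$S(G)\subset\Delta$.

Let $W\ne\emptyset$, $k=\omega(W)$ and $\pb=\rho(W)/k$. For a facet
$\ip{\ab}{\xb}=1$ we have $a_i\le1$ for all $i$, and $a_i+a_j\le1$ for
distinct nonadjacent $i,j$. Since $\ab$ is integral, its positive entries
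equal $1$ and are indexed by a clique. Hence $\ip{\ab}{\pb}\le1$. This holds
for every facet, so $\pb\in\Pc$.

Write $\pb$ as a convex combination of the points $\rho(F)$ and $-\rho(F')$
that define $\Pc$, and let $\vb$ be one with positive coefficient. For each
clique $C\subset W$ of size $k$, the form $\ip{\rho(C)}{\cdot}$ is at most
$1$ on $\Pc$ and equals $1$ at $\pb$, so it equals $1$ at $\vb$. In
particular $\vb$ has a positive entry. Thus $\vb=\rho(F)$ for a face
$F\in\Delta$ that meets every such $C$. Then $\omega(W\setminus F)\le k-1$,
and by induction $W\setminus F$ is a union of at most $k-1$ faces. Adding the
face $W\cap F$ completes the proof.
\end{proof}

\begin{Remark}
The ``if'' part also gives the integer decomposition property. The
construction of $k,k',\cb$ works for any integer point $\wb$ of $N\Pc$, and
yields $k+k'=\ip{\cb}{\wb}\le N$. After adding copies of $\mathbf 0$, the
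point $\wb$ is a sum of $N$ vectors of the form $\rho(F)$ or $-\rho(F')$.
\end{Remark}

We finally combine the two sections. Let $M_\Delta$ have the columns
$\rho(F)$ with $\emptyset\ne F\in\Delta$. Any two such matrices are of
harmony, because $\rho(F)-\rho(F')$ has positive part $\rho(F\setminus F')$
and negative part $\rho(F'\setminus F)$. In the next theorem, the implication
(i)~$\Rightarrow$~(ii) is due to \cite{OHc}; we include a proof for
completeness.

\begin{Theorem}[{\cite[Theorem 2.6]{OH}}]\label{compressed}
For a simplicial complex $\Delta$ on $[d]$ and the toric ideal $I$ of
$M_\Delta^\sharp$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Delta=S(G)$ for a perfect graph $G$;
\item[(ii)] $M_\Delta^\sharp$ is compressed, that is, all reverse
lexicographic initial ideals of $I$ are squarefree;
\item[(iii)] some reverse lexicographic order with smallest variable $z$
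gives a squarefree initial ideal of $I$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume (i). Index the variables by stable sets, with $x_\emptyset=z$, and fix
any reverse lexicographic order. Suppose that $f=x_{S_1}\cdots x_{S_k}$ is a
minimal generator of $\ini(I)$ with $S_{k-1}=S_k$. Take $g<f$ as in
\eqref{initial}. By minimality $f$ and $g$ are coprime, so some variable
$x_T$ of $g$ is smaller than all variables of $f$. Since
$T\subset S_1\cup\dots\cup S_{k-1}$, the vector
\[
\wb=\rho(S_1)+\dots+\rho(S_{k-1})-\rho(T)
\]
is nonnegative. A clique meeting all of $S_1,\dots,S_{k-1}$ meets $S_k$ too.
As $f$ and $g$ have the same image, it then meets all $k$ stable sets in $g$,
including $T$. Therefore $\ip{\rho(C)}{\wb}\le k-2$ for every clique $C$. By
Lemma \ref{weights}, $f/x_{S_k}$ has the same image as a monomial divisible
by $x_T$, and that monomial is smaller. So $f/x_{S_k}\in\ini(I)$, contrary to
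minimality. This proves (ii), which clearly implies (iii).

Assume (iii), and number the columns of $M_\Delta$ according to the given
order. Let $\Delta_0$ consist of $\emptyset$ and the singletons. Then
$A=M_{\Delta_0}$ is the identity matrix, so $I_{A^\sharp}=0$ and no two
columns of $A$ are comparable. By Theorem \ref{harmony} with $B=M_\Delta$ and
Corollary \ref{fano}, the polytope $\Pc(\Delta_0,\Delta)$ is Gorenstein Fano.
Theorem \ref{main} now gives (i).
\end{proof}

\begin{Example}
Let $G,G'$ be perfect graphs on $[d]$, and list their nonempty stable sets in
order of increasing size. By Theorem \ref{compressed}, the matrices
$M_{S(G)}$ and $M_{S(G')}$ satisfy the hypotheses of Theorem \ref{harmony}.
So the toric ideal of $\Pc(S(G),S(G'))$ has a squarefree reverse
lexicographic initial ideal, and \eqref{split} describes its standard
monomials.
\end{Example}

\end{document}
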